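\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Thresholdless quantum dot bistability and the optimal lifetime of a charge memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum dot (QD) in a microcavity becomes bistable at very low intensities when the light also fills a nearby charge memory.
We determine how far this effect can be pushed, by optimizing over all passive linear photonic structures around a weakly driven QD with arbitrary pure dephasing.
If the trapped charge grows with the absorbed power as $P^\beta$, a micropillar has a finite threshold at every cooperativity.
We prove that the threshold can be removed if and only if $\beta<1/2$, which includes the measured value $\beta=0.35$.
It suffices to feed the traps with the filtered reflection of a critically coupled QD.
At every power this structure gives the widest possible hysteresis loop and, up to a polynomial factor, the longest storage time that charge shot noise allows.
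With an extinction of only 20 dB (40 dB), the threshold power is still 8 (70) times lower than in the best micropillar.
\end{abstract}

\maketitle

A single quantum dot (QD) can switch the reflection of a microcavity with a few photons \cite{Volz,Loo}.
Storing the result is harder, since optical bistability at the few-photon level is short-lived \cite{Kerckhoff}.
A slow environment, such as nuclear spins \cite{Latta} or trapped charges \cite{Bakker,Merkel,AlAshouri}, can supply the missing memory.
Bakker \emph{et al.} \cite{Bakker} reported hysteresis and distorted lines in a micropillar, with effects down to less than $10^{-3}$ intracavity photons.
They explained this by photoexcited charges that blueshift the QD by an amount $\propto P^{0.35}$.
It has remained open how low the power can be made, and how long a bit then survives.

In this Letter we answer both questions theoretically, for the charging law of Ref.~\cite{Bakker} and an arbitrary passive linear structure.
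We first find the lowest threshold that a micropillar can have.
We then show that a different structure has no threshold at all, and that no structure has a wider hysteresis loop.
Finally we include the discreteness of the charges and obtain the optimal storage time.
Complete derivations are given in the Appendix.

We consider a two-level QD with coherence decay rate $\gamma=\gamma_0+\gamma^*$, where $\gamma_0>0$ is due to uncontrolled decay and $\gamma^*$ to Markovian pure dephasing.
It is coupled to any finite network of lossy linear modes, reciprocal or not, and driven by a laser at frequency $\omega$.
We work to lowest order in the drive and take the optics to be much faster than the charges.
Let $F(x)\le1$ be the fraction of the incident photons that reaches the absorber feeding the traps, where $x=(\omega-\omega_{QD})/\gamma$.
Each trapped charge blueshifts the QD by $s\gamma$, so that $x=x_0-sN$ for $N$ charges, with $x_0$ set by the bias voltage.
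Charges arrive and leave at the rates
\begin{equation}\label{rates}
b_N=\Phi F(x_0-sN),\qquad d_N=N^{\nu}/\tau,\qquad \nu=1/\beta .
\end{equation}
Here $\Phi$ is the incident photon flux times the trapping yield, and $\tau$ is the lifetime of the last charge.
The equation $\dot N=b_N-d_N$ is the charging law of Ref.~\cite{Bakker}.
Its steady states obey
\begin{equation}\label{steady}
x_0=h(x)\equiv x+AF(x)^\beta,\qquad A=s(\Phi\tau)^\beta .
\end{equation}
The drive parameter $A\propto P^\beta$ is the blueshift, in units of $\gamma$, that would result if all the light were absorbed.
We compare structures at equal $A$.
Steady states with $h'>0$ are stable, and bistability occurs for some $x_0$ exactly when $h$ is not monotonic.
The width of the hysteresis loop in a bias scan, in units of $\gamma$, is
\begin{equation}
\Lambda=\sup_{x_1\le x_2}\,[h(x_1)-h(x_2)] .
\end{equation}

We begin with the micropillar, where the traps are fed by the coherent intracavity field \cite{Bakker,Auffeves}:
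\begin{equation}\label{pillar}
F=F_c|t|^2,\qquad t=\Big(1-i\Delta+\frac{2C}{1-ix}\Big)^{-1}.
\end{equation}
Here $C$ is the cooperativity, $\Delta$ is the laser-cavity detuning in half linewidths, and $F_c\le1$.
The lowest threshold over all $C$, $\Delta$ and $F_c$ is (Appendix I)
\begin{equation}\label{Apillar}
A_{\rm pillar}=\Big(1+\frac1{2\beta}\Big)^{2\beta+1},
\end{equation}
which equals 4.52 for $\beta=0.35$.
It is reached at $C=1/(2\beta)$ and $\Delta=-C$.
The optimum thus lies on the red side of the cavity, where the hysteresis of Ref.~\cite{Bakker} was most pronounced, and a larger cooperativity does not help.

To go further we need to know which functions $F$ are possible.
For every structure and every amount of pure dephasing, we prove in Appendix II that
\begin{equation}\label{contrast}
\begin{gathered}
\big|\sqrt{F(x)}-\sqrt{F(x')}\big|\le\rho(|x-x'|),\\
\rho(u)=\frac{u}{\sqrt{4+u^2}} .
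\end{gathered}
\end{equation}
In this inequality $F$ includes the incoherent fluorescence, which the structure may filter or return to the QD any number of times.

Equality occurs in a simple device.
We place the QD in a lossless one-sided cavity, which has reflection amplitude $1-2t$, and choose $\Delta=0$ and $C=1/2$.
A circulator sends the reflected light to the absorber, which now lies outside the cavity.
For $\gamma^*=0$ this gives
\begin{equation}\label{dark}
F(x)=\Big|\frac{ix}{2-ix}\Big|^2=\rho(|x|)^2 .
\end{equation}
The QD is critically coupled, and the absorber sits in a port that is dark on resonance.
For $\gamma^*>0$, a filter at the laser frequency restores Eq.~(\ref{dark}) to any accuracy (Appendix V).
We call this the dark-port structure.

For $\beta\le1/2$ the function $\sigma\mapsto\sigma^{2\beta}$ is increasing and subadditive.
Equation~(\ref{contrast}) then gives $F(x_1)^\beta-F(x_2)^\beta\le\rho(u)^{2\beta}$ with $u=x_2-x_1$, and Eq.~(\ref{dark}) gives equality at $x_2=0$.
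The supremum of the loop width over all structures is therefore
\begin{equation}\label{width}
\Lambda_{\rm opt}=\max_{u\ge0}\,\big[A\rho(u)^{2\beta}-u\big].
\end{equation}
For $\beta<1/2$ this is positive at \emph{every} $A>0$.
Hysteresis then persists down to arbitrarily small power and intracavity photon number.
As $A\to0$,
\begin{equation}\label{W}
\begin{gathered}
\Lambda_{\rm opt}\simeq(1-2\beta)(2\beta)^{2\beta/(1-2\beta)}\,W,\\
W=(4^{-\beta}A)^{1/(1-2\beta)},
\end{gathered}
\end{equation}
so that $\Lambda_{\rm opt}\propto P^{7/6}$ for $\beta=0.35$.
The reason is that the sublinear charging law turns the quadratic zero of $F$ into a cusp $|x|^{2\beta}$, where the loop gain diverges.

The value $\beta=1/2$ is a sharp boundary.
For $\beta\ge1/2$, Eq.~(\ref{contrast}) limits the slope of $F^\beta$ to $\beta$, so that no structure is bistable unless $A>1/\beta$.
For $\beta=1/2$ the optimal threshold is exactly $A=2$, by Eq.~(\ref{width}).
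For $\beta>1/2$ and $\gamma^*=0$ it is (Appendix III)
\begin{equation}\label{Aopt}
A_{\rm opt}=\frac{(2\beta+1)^{\beta+1/2}}{2\beta\,(2\beta-1)^{\beta-1/2}} .
\end{equation}

A narrow loop is only useful if it survives the shot noise of the charges.
We therefore now treat Eq.~(\ref{rates}) as a random process in which charges come and go one at a time.
This is our only addition to the charging law of Ref.~\cite{Bakker}.
A bit consists of two disjoint sets of charge numbers, with a starting value in each.
Its storage time $T$ is the shorter of the two mean exit times.
Let $T_{\rm opt}$ be the supremum of $T$ over all structures, bias voltages and encodings, and define
\begin{equation}\label{RB}
\begin{gathered}
R(w)=\rho(w)^2(A/w)^{\nu},\qquad M=2^\beta A/s+2,\\
B=\sum_{n\ge1}\max\{0,\ln R(sn)\}.
\end{gathered}
\end{equation}
For $\beta\le1/2$ and all $A,s>0$ we prove in Appendix IV that
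\begin{equation}\label{twosided}
M^{-\nu}e^{B}\le T_{\rm opt}/\tau\le2Me^{B}.
\end{equation}
The lower bound is reached by the dark-port structure at $x_0=0$.
In one state the traps are empty, the port is dark, and the traps stay empty.
In the other the QD is shifted out of resonance, and the reflected light sustains the shift.

For $\beta<1/2$, fixed $A$ and $s\to0$, the two bounds give
\begin{equation}\label{main}
\begin{gathered}
\ln\frac{T_{\rm opt}}{\tau}=\frac{S}{s}+O\Big(\ln\frac1s\Big),\\
S=\frac{w_*}{\beta}-4\arctan\frac{w_*}{2},
\end{gathered}
\end{equation}
where $w_*$ is the unique positive solution of $w_*=A\rho(w_*)^{2\beta}$.
The exponent $S$ is positive at every power, and $S\simeq(1/\beta-2)W$ for $A\to0$.
By contrast, any structure that is not bistable has $T\le2M\tau$.
At $\beta=0.35$ and $A=4.52$, where the best micropillar only just reaches threshold, the dark port has $\Lambda_{\rm opt}\approx1.66$ and $S\approx7.5$.

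A real port is never perfectly dark.
Unfiltered fluorescence leaves a background, and so does QD saturation, which lies outside the weak-drive theory.
We describe a finite extinction $\epsilon$ by
\begin{equation}\label{floor}
F_\epsilon(x)=\frac{x^2+4\epsilon}{4+x^2}.
\end{equation}
The threshold is then finite, but the threshold power is $O(\epsilon^{(1-2\beta)/(2\beta)})$ (Appendix V).
For $\beta=0.35$ it lies below that of the best micropillar by a factor of at least 8 for $\epsilon=10^{-2}$, and at least 70 for $\epsilon=10^{-4}$.

Exponentially long storage also survives.
For any $\beta<1/2$, an error in $\sqrt F$ up to a small fixed fraction of $W$ still allows an exponent proportional to $W/s$.
As an explicit case, take $\beta=0.35$, $\epsilon=10^{-4}$ and $A=2$, which is a tenth of the threshold power of the best micropillar.
We find $T\ge3^{0.03/s}/(9\Phi)$ for $s\le0.03$.
For scale, the shift of 0.12 MHz per hole and the linewidth of 970 MHz reported for a different sample \cite{AlAshouri} correspond to $s\approx2.5\times10^{-4}$.
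Charge shot noise is then no practical limit.

Feedback of a photocurrent on a Stark shift goes back to the self-electro-optic effect device \cite{Miller}.
For single QDs it was demonstrated in Ref.~\cite{Bakker}, and in Refs.~\cite{Merkel,AlAshouri} with a hole gas fed by exciton ionization.
In all three QD experiments the charging rate has no zero.
Bistability near perfect absorption has been studied for saturable emitters \cite{Agarwal,Xiong}, where it relies on saturation and has a threshold.
For purely coherent scattering, Eq.~(\ref{contrast}) is not new.
It follows from Kawakami's invariant for switching elements \cite{Kawakami,Kurokawa} and the Schwarz--Pick lemma, recently developed into general limits on tunable microwave and photonic devices \cite{Nadarloo1,Nadarloo2}.
Related limits on frequency sensing are given in Refs.~\cite{Lau,Recip}.
To our knowledge the new results are the validity of Eq.~(\ref{contrast}) with incoherent fluorescence, the boundary at $\beta=1/2$, and the optimal thresholds, loop width and storage time.

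The dark port does not need ideal components to remove the threshold.
Replacing the circulator by a balanced beam splitter only costs a factor of four in power.
A cavity that loses a fraction $\eta>1/2$ of its photons through the input mirror still has a zero at $2C=2\eta-1$, with $F=(2\eta-1)^2x^2/(4\eta^2+x^2)$.
What matters is that absorption inside the cavity does not feed the traps, and that the power law holds at shifts of order $W$.
We have not determined the optimal storage time for $\beta>1/2$, nor its optimal exponent at a prescribed finite extinction.

In conclusion, we have found the optimal passive structure for feedback between a weakly driven QD and a sublinear charge memory.
The micropillar has a threshold that no cooperativity can remove, whereas a dark port with $C=1/2$ has none for the measured charging law.
The same structure maximizes the hysteresis width and the exponent of the storage time at every power.

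\section{Appendix}
We first derive the micropillar threshold and the contrast bound.
We then treat $\beta>1/2$, prove the bounds on the storage time, and estimate the effect of a finite extinction.

\subsection{I. Micropillar threshold}
From Eq.~(\ref{pillar}), $\partial_x(1/t)=2iC/(1-ix)^2$.
Its modulus is $2C/(1+x^2)={\rm Re}(1/t)-1\le1/|t|-1$.
Hence $|\partial_xt|\le|t|(1-|t|)$, and
\begin{equation}
\big|\partial_x|t|^{2\beta}\big|\le2\beta|t|^{2\beta}(1-|t|)\le\Big(\frac{2\beta}{2\beta+1}\Big)^{2\beta+1}.
\end{equation}
The last expression is the maximum over $|t|$, reached at $|t|=2\beta/(2\beta+1)$.
So $h$ is monotonic for $A\le A_{\rm pillar}$.
At $x=-1$ and $\Delta=-C$ we have $1/t=1+C$ and $\partial_x(1/t)=C$.
For $C=1/(2\beta)$ both inequalities become equalities, with a negative slope.
Taking $F_c=1$ proves Eq.~(\ref{Apillar}).

\subsection{II. Contrast bound}
We use input-output theory \cite{Gardiner} in the frame of the laser.
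Let $\psi$ be the vector of one-excitation amplitudes, $|e\rangle$ the excited QD, and $\Pi=|e\rangle\langle e|$.
A Hermitian matrix $H$ describes the network and its coupling to the QD, and a matrix $K$ couples both to the output channels.
For a unit input vector $a$, which includes any direct scattering between channels, the steady state and the coherent output $\phi$ obey
\begin{equation}
\begin{gathered}
D\psi=-K^\dagger a,\qquad\phi=a+K\psi,\\
D=iH+\tfrac12K^\dagger K+\gamma(1-ix)\Pi .
\end{gathered}
\end{equation}
Undamped eigenvectors of $D$ are annihilated by $K$ and $\Pi$, so they decouple and can be dropped.
Let $f$ and $o$ be the parts of $\|\phi\|^2$ in the channels that do and do not feed the traps, and let $L=2\gamma|\psi_e|^2$.
Primes refer to a second detuning $x'$.
We write $u=|x-x'|=2\sinh k>0$, so that $\rho\equiv\rho(u)=\tanh k$, and put $g=1/\cosh k$.

\emph{Coherent light.}
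Evaluating $\langle\psi,(D^\dagger+D')\psi'\rangle$ from the definition of $D$ and from the steady-state equation gives
\begin{equation}
\langle\phi,\phi'\rangle+\gamma\,[2-i(x'-x)]\,\bar\psi_e\psi'_e=1 .
\end{equation}
For $x'=x$ this reads $f+o+L=1$.
In general, taking moduli gives
\begin{equation}\label{overlap}
\sqrt{ff'}+\sqrt{oo'}+\cosh k\,\sqrt{LL'}\ge1 .
\end{equation}

\emph{Incoherent light.}
Pure dephasing is described by the Lindblad operator $\sqrt{2\gamma^*}\,\Pi$.
To second order in the drive, the one-excitation block of the density matrix is $\psi\psi^\dagger+\Xi$, where
\begin{equation}
D\Xi+\Xi D^\dagger=J\Pi,\qquad J=2\gamma^*(|\psi_e|^2+\Xi_{ee}).
\end{equation}
Thus $\Xi=JX$ with $X=\int_0^\infty e^{-D\xi}\,\Pi\,e^{-D^\dagger\xi}d\xi$.
Let $q_a$ and $q_o$ be the parts of ${\rm Tr}\,KXK^\dagger$ in the two groups of channels, and let $q_d=2\gamma X_{ee}$.
The trace of $DX+XD^\dagger=\Pi$ gives $q_a+q_o+q_d=1$.
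With $p=\gamma^*/\gamma<1$ we have $J=pL+pq_dJ$, and therefore
\begin{equation}\label{y}
\begin{gathered}
F=f+Ly,\qquad1-F=o+L(1-y),\\
y=\frac{pq_a}{1-pq_d},\qquad\frac{y}{1-y}=\frac{pq_a}{1-p+pq_o}.
\end{gathered}
\end{equation}

By Parseval's theorem, $q_a$ and $q_o$ are the integrals over $d\Omega/2\pi$ of the corresponding parts of $\|Kv\|^2$, where $v=(D+i\Omega)^{-1}|e\rangle$.
The real part of $\langle v,(D+i\Omega)v\rangle$ gives
\begin{equation}\label{passive}
{\rm Re}\,v_e=\tfrac12\|Kv\|^2+\gamma|v_e|^2 .
\end{equation}
Since $D'-D$ has rank one, $v'=v/[1-i\gamma(x'-x)v_e]$.
If $v_e=0$, then $v'=v$.
Otherwise $\zeta=1/(\gamma v_e)$ has ${\rm Re}\,\zeta\ge1$ by Eq.~(\ref{passive}), and $v'=v\,\zeta/[\zeta-i(x'-x)]$.
The denominator is the image of $\zeta$ under a shear of the plane with strength $u/{\rm Re}\,\zeta\le u$.
The singular values of this shear lie between $\sqrt{1+u^2/4}\mp u/2=e^{\mp k}$.
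Hence $q_a$ and $q_o$ each change by at most a factor $e^{2k}$, and Eq.~(\ref{y}) yields
\begin{equation}\label{odds}
y'(1-y)\le e^{4k}\,y(1-y').
\end{equation}

\emph{Combining the two.}
Let $0<\theta\le e^{-4k}$.
By Eq.~(\ref{odds}),
\begin{multline}
(1-y+y/\theta)(1-y'+\theta y')\\
=1+(1-\theta)\big[y(1-y')/\theta-y'(1-y)\big]\ge1 .
\end{multline}
Equation~(\ref{overlap}) implies $g\le\sqrt{ff'}+\sqrt{oo'}+\sqrt{LL'}$.
We insert the above product under the last root, write $ff'=(f/\theta)(\theta f')$, and apply the Cauchy--Schwarz inequality:
\begin{equation}
g^2\le(1-F+F/\theta)(1-F'+\theta F').
\end{equation}
Now set $\theta=\lambda^2z^2$ with $\lambda,z>0$.
The inequality of arithmetic and geometric means gives $2gz\le z^2(1-F+F/\theta)+1-F'+\theta F'$, or
\begin{equation}\label{linear}
(1-\lambda^2z^2)(F'-F/\lambda^2)\le1-2gz+z^2 .
\end{equation}
For $0<\lambda<g$ we choose $z=(g-\lambda)/(1-g\lambda)$.
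This choice is allowed, because $g(1+e^{-2k})=2e^{-k}$ implies
\begin{equation}
(1-g\lambda)(e^{-2k}-\lambda z)=(\lambda-e^{-k})^2\ge0 .
\end{equation}
With $Q=(1-2g\lambda+\lambda^2)/(1-g\lambda)^2>0$, direct expansion gives $1-\lambda^2z^2=(1-\lambda^2)Q$ and $1-2gz+z^2=\rho^2Q$.
Equation~(\ref{linear}) becomes
\begin{equation}
F'\le\frac{F}{\lambda^2}+\frac{\rho^2}{1-\lambda^2}.
\end{equation}
This also holds for $g\le\lambda<1$, where the last term is at least one.
The infimum over $\lambda$ is $(\sqrt F+\rho)^2$.
Exchanging $x$ and $x'$ completes the proof of Eq.~(\ref{contrast}).

\subsection{III. Threshold for $\beta>1/2$}
For $\gamma^*=0$ we have $F=f$, and Eq.~(\ref{overlap}) gives $\sqrt{FF'}+\cosh k\sqrt{(1-F)(1-F')}\ge1$.
If $F=1$ anywhere, then $F$ is constant.
Otherwise we write $\sqrt F=\tanh\chi$ and obtain $|\chi-\chi'|\le k$, which is the classical bound \cite{Kawakami}.
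It follows that
\begin{equation}\label{slope}
|\partial_xF^\beta|\le\beta F^{\beta-1/2}(1-F)\le1/A_{\rm opt},
\end{equation}
with the maximum at $F=(2\beta-1)/(2\beta+1)$.
To reach it, take the reflection of a lossless one-sided cavity with $C=\beta$ and $\Delta=\sqrt{4\beta^2-1}$.
With $\cos\vartheta=1/(2\beta)$ and $0<\vartheta<\pi/2$,
\begin{equation}
F=\frac{(1-\cos\vartheta)^2+(x-\sin\vartheta)^2}{(1+\cos\vartheta)^2+(x-\sin\vartheta)^2}.
\end{equation}
At $x=0$ this has $F=(2\beta-1)/(2\beta+1)$ and $\partial_xF=-\sqrt F(1-F)$.
Both inequalities in Eq.~(\ref{slope}) are then equalities, which proves Eq.~(\ref{Aopt}).

\subsection{IV. Storage time}
Throughout this section $\nu\ge2$.
The mean times to pass from $j$ to $j\pm1$ are given by the standard formulas for a one-step process \cite{Kampen}:
\begin{equation}\label{passage}
T_j^+=\frac1{b_j}\sum_{n=0}^{j}\prod_{i=n}^{j-1}\frac{d_{i+1}}{b_i},\quad
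T_j^-=\frac1{d_j}\sum_{n\ge j}\prod_{i=j}^{n-1}\frac{b_i}{d_{i+1}} .
\end{equation}

\emph{Upper bound.}
Fix any structure and any $x_0$, and let $m$ be the smallest integer $N\ge0$ with $b_N\le d_{N+1}$.
It exists, and $m\le(\Phi\tau)^\beta<M$, because $b_N\le\Phi$.
We show that $m$ is reached from every starting point in a mean time of at most $2M\tau e^B$.
One of the two sets that encode a bit does not contain $m$, so this bounds $T$.

For $j<m$, every factor in $T_j^+$ is below one and $b_j>d_{j+1}$.
Thus $T_j^+\le m/d_{j+1}$.
Since $\sum_{j\ge1}1/d_j\le\pi^2\tau/6<2\tau$, the mean time to reach $m$ from below is less than $2M\tau$.

Above $m$ we use Eq.~(\ref{contrast}) and the superadditivity of $N^{\nu/2}$.
For $n\ge1$,
\begin{equation}
\sqrt{\frac{b_{m+n}}{d_{m+n+1}}}\le\frac{\sqrt{d_{m+1}}+\sqrt\Phi\,\rho(sn)}{\sqrt{d_{m+1}}+\sqrt{d_n}} .
\end{equation}
Because $\Phi\rho(sn)^2/d_n=R(sn)$, this gives
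\begin{equation}\label{ratio}
b_{m+n}/d_{m+n+1}\le\max\{1,R(sn)\}.
\end{equation}
For $j>m$, every product in $T_j^-$ is therefore at most $e^B$.
Moreover, $b_i/d_{i+1}<1/2$ once $i+1>(2\Phi\tau)^\beta$, after which the terms decrease geometrically.
The sum is thus at most $[(2\Phi\tau)^\beta+2]e^B=Me^B$.
Summing $T_j^-\le Me^B/d_j$ over $j>m$ proves the upper bound in Eq.~(\ref{twosided}).

If the structure is not bistable, $h$ is nondecreasing.
With $F_N=F(x_0-sN)$ we then have $AF_{m+n}^\beta\le AF_m^\beta+sn\le s(m+n+1)$, which means $b_{m+n}\le d_{m+n+1}$.
The same proof applies with $e^B$ replaced by one, and gives $T\le2M\tau$.

\emph{Lower bound.}
Take Eq.~(\ref{dark}) with $x_0=0$, and encode the bit as $N=0$ or $N\ge1$.
The first state is never left, since $b_0=0$.
For $N\ge1$ we have $b_N/d_N=R(sN)$, which decreases with $N$.
Let $n\ge1$ be the first integer with $R(sn)\le1$, so that $n\le(\Phi\tau)^\beta+1\le M$.
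Keeping only this term in Eq.~(\ref{passage}) gives
\begin{equation}
T_1^-\ge\frac1{d_n}\prod_{i=1}^{n-1}\frac{b_i}{d_i}=\frac{e^B}{d_n}\ge\tau M^{-\nu}e^B .
\end{equation}
For $\gamma^*>0$, the filtered structure of Appendix V has $F\ge\rho^2$, which can only increase $T_1^-$.
Its rate $b_0$ tends to zero with the filter width, so the same bound holds for the supremum.

The long mean time is not an artifact of rare events.
Let $\pi_{i+1}/\pi_i=b_i/d_{i+1}$ for $i\ge1$.
By detailed balance, the probability of being at $N=1$ after starting at $n$ never exceeds $\pi_1/\pi_n$.
The probability of losing the bit within a time $\xi$ is therefore at most $\xi d_1\pi_1/\pi_n=\xi d_ne^{-B}$.

\emph{Asymptotics.}
For $\nu>2$, the function $R$ decreases from infinity to zero and equals one at $w_*$.
Let $S=\int_0^{w_*}\ln R\,dw$.
Comparing the sum $B$ with this integral gives $0\le S/s-B=O(\ln(1/s))$.
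Integration by parts gives
\begin{equation}
S=\int_0^{w_*}\Big(\nu-\frac{8}{4+w^2}\Big)dw=\nu w_*-4\arctan\frac{w_*}2 .
\end{equation}
Together with $\ln M=O(\ln(1/s))$, this proves Eq.~(\ref{main}).

\subsection{V. Finite extinction}
\emph{Fluorescence.}
In the dark-port structure $L=4/(4+x^2)$, so Eq.~(\ref{y}) gives $F=(x^2+4y)/(4+x^2)$.
For a broad cavity without a filter, $q_a=q_d=1/2$, which yields Eq.~(\ref{floor}) with $\epsilon=p/(2-p)$.
Now place an isolated Lorentzian filter of full width $\kappa_f$ and unit peak transmission at the laser frequency, in front of the absorber.
Equation~(\ref{passive}) implies $\|Kv\|^2\le1/(2\gamma)$ before the filter, so that $q_a\le\kappa_f/(8\gamma)$.
Hence, for all $x$,
\begin{equation}\label{sandwich}
\rho(|x|)^2\le F(x)\le F_\epsilon(x),\qquad\epsilon=\frac{\gamma^*\kappa_f}{8\gamma_0\gamma}.
\end{equation}
The limit $\kappa_f\to0$ gives Eq.~(\ref{dark}).
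It is an idealization, since the filter must remain faster than the charges, and we now keep $\epsilon$ finite.

\emph{Threshold.}
At $x=-2\ell$,
\begin{equation}
-\partial_xF_\epsilon^\beta=\frac{\beta(1-\epsilon)\,\ell\,(\epsilon+\ell^2)^{\beta-1}}{(1+\ell^2)^{1+\beta}} .
\end{equation}
The system is bistable whenever $A$ exceeds the inverse of this slope.
Choosing $\ell^2=\epsilon/(1-2\beta)$ shows that the threshold value of $A$ is $O(\epsilon^{1/2-\beta})$.
For $\beta=0.35$ the slope is larger than 0.465 at $\epsilon=10^{-2}$ and larger than 0.980 at $\epsilon=10^{-4}$.
Multiplying by $A_{\rm pillar}$ and raising to the power $1/\beta$ gives the factors 8 and 70.

\emph{Storage time.}
We write $w=sN$ and $\delta(w)=\sqrt{d_N/\Phi}=(w/A)^{\nu/2}$.
Suppose that $d_N/b_N\ge G>1$ on $n$ consecutive sites, and that $b_N/d_N\ge G$ on $n$ consecutive higher sites.
Let the low state consist of all $N$ up to the top of the first block, and the high state of all $N$ from the bottom of the second.
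One term of each sum in Eq.~(\ref{passage}) then gives
\begin{equation}\label{blocks}
T\ge G^{\,n-1}/\Phi,
\end{equation}
where we used $b_N\le\Phi$, and $d_N\le b_N$ in the second block.
This bound involves the charging law only within the two blocks.

For the general claim, let $\mu=\nu/2>1$ and $W\le1$, so that $\delta(w)=(W/2)(w/W)^\mu$.
Put $w_1=8^{-1/(\mu-1)}W$, for which $\delta(w_1)=w_1/16$.
Choose $x_0=w_1/4$ and define $c=\delta(x_0)/W$, which depends only on $\beta$ and obeys $cW<w_1/64$.
Assume that $\sqrt F$ differs from $\rho(|x|)$ by at most $cW/4$.
For $x_0\le w\le x_0+cW/2$ we have $\sqrt F\le cW/2\le\delta/2$.
For $3w_1/4\le w\le w_1$ we have $\sqrt F\ge0.24w_1-cW/4>w_1/8\ge2\delta$.
Equation~(\ref{blocks}) with $G=4$ gives $T\ge2^{cW/s}/(16\Phi)$ whenever $s\le cW/2$.
The constant $c$ is small and has not been optimized.

For the explicit case, take $\beta=0.35$, $A=2$, $x_0=0.18$, and any $F$ that obeys the inequalities in Eq.~(\ref{sandwich}) with $\epsilon=10^{-4}$.
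For $0.18\le w\le0.21$ we have $F\le3.25\times10^{-4}$ and $\delta^2>1.02\times10^{-3}$, so that $d_N/b_N>3$.
The concave function $\rho(w-0.18)-1.1\,\delta(w)$ is positive at $w=0.45$ and at $w=0.75$, so that $b_N/d_N>1.21$ in between.
The argument of Eq.~(\ref{blocks}) bounds the two exit times from below by $3^{0.03/s-2}/\Phi$ and $1.21^{0.3/s-2}/\Phi$.
The first is the smaller, and is the value quoted in the main text.

\end{document}
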